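\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=cyan]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{problem}[theor]{Problem}
\newtheorem{definition}[theor]{Definition}
\newtheorem{remark}[theor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\smin}{s_{\min}}
\newcommand{\HS}{\mathrm{HS}}

\title{A short proof that sparse matrices have few well-invertible column subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Rudelson, and Tikhomirov proved that if a wide matrix with $k$ rows has sparse columns, entries of bounded average magnitude, and few pairs of columns sharing two rows, then a random set of $\lfloor\varepsilon k\rfloor$ of its columns has smallest singular value $o(1)$ with high probability. We give a short proof of a stronger statement. It is enough that the matrix has at least $8k$ columns and that their average $\ell_1$-norm is bounded. In particular, the overlap assumption can be removed, as those authors conjectured, and no sketch with constant row sparsity is an oblivious subspace injection in the proportional regime.

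The proof replaces the search for trees in the support graph by a dimension count. Any $2k$ columns have a kernel of dimension at least $k$, and a polynomial in a normalized Gram matrix, followed by random sparsification, turns this kernel into a test vector of bounded support.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

\subsection{Motivation: sparse subspace injections}

Cama\~no, Epperly, Meyer, and Tropp \cite{CEMT} showed that several algorithms of randomized linear algebra need only a one-sided guarantee from the sketch matrix.

\begin{definition}[{Oblivious subspace injection; \cite{CEMT}}]
\label{def:osi}
A random $n\times k$ matrix $S$ is \emph{isotropic} if $\Exp\|S^\top x\|_2^2=\|x\|_2^2$ for all $x\in\R^n$. An isotropic $S$ is an \emph{$(r,\alpha)$-OSI} if, for each non-random subspace $V\subset\R^n$ of dimension $r$,
\[
\Prob\bigl(\|S^\top x\|_2^2\ge\alpha\|x\|_2^2\ \text{ for all }x\in V\bigr)\ge 9/10.
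\]
\end{definition}

They conjectured that the SparseStack matrix, with a constant number of nonzero entries per row, is an $(r,1/2)$-OSI for some $k=O(r)$. Huang, Rudelson, and Tikhomirov \cite{HRT} disproved this by testing the sketch on coordinate subspaces. Beretta, Bombari, Glasgow, Meyer, Shin, and Woodruff \cite{BBGMSW} then showed that row sparsity of order $\sqrt{\log r}$ suffices for some constant $\alpha$, and that order $\sqrt{\log r/\log\log r}$ is necessary when $n$ is large enough. The lower bounds in both papers assume that few pairs of rows of $S$ have two common nonzero positions.

\subsection{Random column subsets}

For a real $k\times n$ matrix $M$ and a nonempty set $\Omega\subset[n]$, let $M_\Omega$ be the submatrix formed by the columns in $\Omega$, and let
\[
\smin(M_\Omega):=\min\bigl\{\|M_\Omega x\|_2:\ x\in\R^\Omega,\ \|x\|_2=1\bigr\}.
\]
The restricted invertibility theorem of Bourgain and Tzafriri \cite{BT} provides, under norm assumptions on $M$, a large set $\Omega$ for which this quantity is bounded below. The main theorem of \cite{HRT} says that a random set does not have this property when $M$ is sparse.

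\begin{theor}[{Huang--Rudelson--Tikhomirov; \cite[Theorem~1.3]{HRT}}]
\label{thm:hrt}
Consider non-random $k\times n_k$ matrices $M^{(k)}$ with $n_k/k\to\infty$ such that
\begin{enumerate}
\item the average number of nonzero entries per column is $O(1)$;
\item the average absolute value of the nonzero entries is $O(1)$;
\item only $o(n_k^2/k)$ pairs of columns have supports with two or more common elements.
\end{enumerate}
Fix $\varepsilon>0$, and let $\Omega_k$ be a uniform random $\lfloor\varepsilon k\rfloor$-subset of $[n_k]$. Then $\smin(M^{(k)}_{\Omega_k})=o(1)$ with probability $1-o(1)$.
\end{theor}

We prove an estimate that involves only the average $\ell_1$-norm of the columns,
\[
L(M):=\frac1n\sum_{i=1}^k\sum_{j=1}^n|M_{ij}|.
\]

\begin{theor}[Main result: random column subsets are poorly invertible]
\label{thm:main}
For every $\varepsilon>0$ there is $k_0=k_0(\varepsilon)$ with the following property. Let $k\ge k_0$, $n\ge 8k$, and $\lfloor\varepsilon k\rfloor\le r\le n$. Let $M$ be any real $k\times n$ matrix, and let $\Omega$ be a uniform random $r$-subset of $[n]$. Then
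\[
\Prob\left(\smin(M_\Omega)\le\frac{6\,L(M)}{\sqrt{\log\log k}}\right)\ge 1-e^{-\sqrt k}.
\]
\end{theor}

The product of the two averages in (1) and (2) equals $L(M^{(k)})$, so Theorem~\ref{thm:hrt} follows at once. Assumption (3) is not used. Hence Theorem~\ref{thm:main} also proves \cite[Conjecture~7.1]{HRT}, which asserts the same conclusion, with no overlap assumption, for $\{0,\pm1\}$-matrices having a fixed number of nonzero entries in each column. It also gives a negative answer to \cite[Problem~1.2]{HRT}, on the existence of constant-sparsity OSIs, with no structural assumption on the sketch.

\begin{cor}[No OSI of constant sparsity]
\label{cor:osi}
There is a universal constant $c>0$ such that the following holds. Let $\varepsilon,\alpha\in(0,1]$, let $k$ be large enough in terms of $\varepsilon$, and let $n\ge8k$ and $\varepsilon k\le r\le k$. Suppose that $S$ is an isotropic random $n\times k$ matrix whose expected number of nonzero entries is at most $dn$, where $d\le c\,\alpha\log\log k$. Then there is a non-random $r$-subset $\Omega\subset[n]$ with
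\[
\Prob\bigl(\smin((S^\top)_\Omega)^2<\alpha\bigr)\ge0.99.
\]
In particular, $S$ is not an $(r,\alpha)$-OSI.
\end{cor}

\begin{remark}[Rates]
Theorem~\ref{thm:hrt} asserts no rate of decay. When $n/k$ is large and double overlaps are rare, the methods of \cite{HRT,BBGMSW} give better rates than Theorem~\ref{thm:main}, and they allow the sparsity to be a power of $\log k$. We do not recover those refinements.
\end{remark}

\subsection{Technical overview}

The proof in \cite{HRT} locates a particular weighted tree in the support graph of $M_\Omega$ and reads a test vector off the tree. This requires removing four-cycles, treating columns of low degree separately, ordering the entries of each row by size, and applying Hall's theorem. Our argument does not use the support graph, and the only probabilistic result it quotes is the Chernoff bound.

\subsubsection{The test vector}
Let $A$ consist of any $2k$ columns of $\ell_1$-norm at most one. We want a vector of bounded support that $A$ nearly annihilates. Let $W$ be the diagonal matrix of absolute row sums of $A$, and consider
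\[
P=(I-A^\top W^{-1}A)^t.
\]
This matrix fixes $\ker A$, which has dimension at least $k$, so on average its columns are not short. It damps the remaining directions, so on average its columns are nearly annihilated by $A$. The normalization by $W$ keeps the $\ell_1$-norm of every column of $P$ below $2^t$, even when $A$ has dense rows. A vector of bounded $\ell_1$-norm can then be replaced by a sparse one through random sampling of its coordinates.

The closest precedent we know for this step is due to Guruswami, Manohar, and Mosheiff \cite{GMM}. To show that restricted isometries cannot be sparse, they use the test vector $e^{-tA^\top A}e_j$, where $e_j$ has a large projection onto $\ker A$. The columns of $P$ are a discrete, row-normalized version of their vector. The normalization, together with averaging over $j$, is what lets us work with no upper isometry bound on $A$. Polynomial approximation of the projection onto a kernel also underlies L\"uck's approximation theorem \cite{Luck}, and normalization by row sums is familiar from iterative methods in tomography \cite{AK}. The sparsification is Maurey's empirical method \cite{Pisier}.

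\subsubsection{Sampling}
Since \emph{every} set of $2k$ such columns supports a sparse test vector, a set of $3k$ columns supports $\Omega(k)$ test vectors with disjoint supports, and these can be extracted greedily. A random subset of constant density contains one of the supports in full. The scheme of exposing a larger sample first and then capturing one of many disjoint blocks is taken from \cite[Section~3]{HRT}.

\subsection{Organization}

Section~\ref{sec:test} constructs the test vector, and Section~\ref{sec:sampling} contains the sampling lemma. They are combined in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}. Corollary~\ref{cor:osi} is derived in Section~\ref{sec:osi}, and Section~\ref{sec:open} lists two questions. Throughout, $\|\cdot\|$ is the spectral norm, $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm, and logarithms are natural.

\section{From the kernel to a sparse test vector}
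\label{sec:test}

\begin{prop}[Sparse test vector]
\label{prop:test}
Let $A$ be a real $k\times 2k$ matrix whose columns have $\ell_1$-norm at most $1$. Let $t\ge1$ be an integer, and set $m:=8^{t+1}$. Then there is a nonzero vector $x\in\R^{2k}$ with at most $m$ nonzero coordinates such that
\[
\|Ax\|_2\le\frac{\|x\|_2}{\sqrt t}.
\]
\end{prop}

\begin{proof}
We may assume that $A\ne0$ and delete its zero rows. Define
\[
w_i:=\sum_j|A_{ij}|,\qquad W:=\operatorname{diag}(w_i),\qquad Q:=A^\top W^{-1}A,\qquad P:=(I-Q)^t.
\]

\emph{Step 1: estimate $P$.} For every $j$,
\[
\|Qe_j\|_1\le\sum_i\frac{|A_{ij}|}{w_i}\sum_{\ell}|A_{i\ell}|=\sum_i|A_{ij}|\le1.
\]
Thus $Q$ is a contraction on $\ell_1$, and therefore
\begin{equation}
\label{eq:l1}
\|Pe_j\|_1\le2^t\qquad\text{for all }j.
\end{equation}
As $Q$ is also positive semidefinite, its eigenvalues lie in $[0,1]$. Its rank is at most $k$, so the symmetric matrix $P$ has the eigenvalue $1$ with multiplicity at least $k$. Hence
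\begin{equation}
\label{eq:large}
\|P\|_{\HS}^2\ge k.
\end{equation}
Next, since $\lambda(1-\lambda)^{2t}\le\lambda e^{-2t\lambda}\le1/(4t)$ for $\lambda\in[0,1]$, we have
\[
\|W^{-1/2}AP\|^2=\|PQP\|=\|Q(I-Q)^{2t}\|\le\frac1{4t}.
\]
Together with $\|W^{1/2}\|_{\HS}^2=\sum_{i,j}|A_{ij}|\le2k$, this gives
\begin{equation}
\label{eq:small}
\|AP\|_{\HS}^2\le\|W^{1/2}\|_{\HS}^2\,\|W^{-1/2}AP\|^2\le\frac k{2t}.
\end{equation}

\emph{Step 2: choose a column.} By \eqref{eq:large} and \eqref{eq:small}, $\|P\|_{\HS}^2-t\|AP\|_{\HS}^2\ge k/2$. The left side is a sum over the $2k$ columns of $P$, so one of them, call it $v$, satisfies
\[
\|v\|_2^2-t\|Av\|_2^2\ge\frac14.
\]

\emph{Step 3: sparsify.} Let $Y$ be the random vector equal to $\|v\|_1\operatorname{sign}(v_j)e_j$ with probability $|v_j|/\|v\|_1$. Then $\Exp Y=v$. Also $\|AY\|_2\le\|AY\|_1\le\|v\|_1\le2^t$ by \eqref{eq:l1}. Let $X$ be the average of $m$ independent copies of $Y$. It has at most $m$ nonzero coordinates, and
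\[
\Exp\|X\|_2^2\ge\|v\|_2^2,
\qquad
\Exp\|AX\|_2^2=\|Av\|_2^2+\frac{\Exp\|AY-Av\|_2^2}{m}\le\|Av\|_2^2+\frac{4^t}m.
\]
Since $t4^t\le8^t=m/8$, we get
\[
\Exp\bigl(\|X\|_2^2-t\|AX\|_2^2\bigr)\ge\frac14-\frac18>0.
\]
Any realization $x$ of $X$ with $\|x\|_2^2>t\|Ax\|_2^2$ has the required properties.
\end{proof}

\section{The Sampling Lemma}
\label{sec:sampling}

This section makes no reference to matrices. We use the Chernoff bounds \cite[Theorems~4.4 and~4.5]{MU} in the following form: a binomial random variable $Z$ with mean $\mu$ satisfies
\begin{equation}
\label{eq:chernoff}
\Prob(Z\le 3\mu/4)\le e^{-\mu/32},\qquad \Prob(Z\ge2\mu)\le e^{-\mu/3}.
\end{equation}

\begin{lemma}[Capturing a block]
\label{lem:capture}
Let $m,r,k,n$ be positive integers with $r\le k$ and $n\ge8k$, and set $p:=r/(16k)$. Let $\mathcal G\subset[n]$ satisfy $|\mathcal G|\ge n/2$. Suppose that certain nonempty subsets of $[n]$ of size at most $m$ are called \emph{blocks}, and that every $2k$-subset of $\mathcal G$ contains a block. Then a uniform random $r$-subset $\Omega$ of $[n]$ satisfies
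\[
\Prob(\Omega\text{ contains no block})\le3\exp(-kp^m/m).
\]
\end{lemma}

\begin{proof}
Give the indices $j\in[n]$ independent labels $U_j$, uniform on $[0,1]$, and realize $\Omega$ as the set of the $r$ indices with the smallest labels. Put
\[
J:=\{j\in\mathcal G:\ U_j\le 8k/n\},\qquad \Omega':=\{j\in[n]:\ U_j\le r/(2n)\}.
\]
The sizes of these sets are binomial, with means at least $4k$ and exactly $r/2$, respectively. By \eqref{eq:chernoff}, outside an event of probability at most $e^{-k/8}+e^{-r/6}$ we have $|J|\ge3k$ and $|\Omega'|\le r$. The latter inequality implies $\Omega'\subset\Omega$.

Condition on a realization of $J$ with $|J|\ge3k$. Remove blocks from $J$ one at a time for as long as at least $2k$ indices remain. More than $k$ indices are removed, so $J$ contains at least $k/m$ pairwise disjoint blocks, chosen as a function of $J$ alone. Given $J$, the labels of its elements are independent and uniform on $[0,8k/n]$, so these elements belong to $\Omega'$ independently with probability $p$. Thus the conditional probability that $\Omega'$ contains no block is at most
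\[
(1-p^m)^{k/m}\le\exp(-kp^m/m).
\]
Finally, $kp^m/m\le kp=r/16\le\min(k/8,r/6)$, so each of the three error terms is at most $\exp(-kp^m/m)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $M=0$ or $r>k$, then $\smin(M_\Omega)=0$. Otherwise, rescale $M$ so that $L(M)=1/2$. By Markov's inequality, the set $\mathcal G$ of indices of columns with $\ell_1$-norm at most $1$ has at least $n/2$ elements.

Let $t\ge1$ be an integer and $m:=8^{t+1}$. Call a nonempty set $B\subset[n]$ a block if $|B|\le m$ and $\smin(M_B)\le1/\sqrt t$. By Proposition~\ref{prop:test}, every $2k$-subset of $\mathcal G$ contains a block. Adding columns cannot increase $\smin$, so Lemma~\ref{lem:capture} yields
\begin{equation}
\label{eq:finite}
\Prob\left(\smin(M_\Omega)>\frac{2L(M)}{\sqrt t}\right)\le3\exp\left(-\frac km\Bigl(\frac r{16k}\Bigr)^m\right).
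\end{equation}

Now take $t:=\lfloor\frac14\log\log k\rfloor$. For large $k$ we have $t\ge\frac18\log\log k$, and hence $2/\sqrt t\le6/\sqrt{\log\log k}$. Moreover, $r/(16k)\ge\varepsilon/32$ and $m\le8(\log k)^{(\log 8)/4}=o(\log k)$. The right side of \eqref{eq:finite} is therefore at most $3\exp(-k^{1-o(1)})$, where the $o(1)$ term depends only on $k$ and $\varepsilon$. This is less than $e^{-\sqrt k}$ for $k\ge k_0(\varepsilon)$.
\end{proof}

\begin{remark}[Fixed threshold]
Keeping $t$ fixed in \eqref{eq:finite} shows that, for every $\delta>0$, the proportion of $r$-subsets with $\smin(M_\Omega)>\delta L(M)$ is at most $3e^{-ck}$, where $c=c(\varepsilon,\delta)>0$.
\end{remark}

\section{Sparse sketches and OSI}
\label{sec:osi}

\begin{proof}[Proof of Corollary~\ref{cor:osi}]
Isotropy, applied to the coordinate vectors, gives $\Exp\|S\|_{\HS}^2=n$. By the Cauchy--Schwarz inequality,
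\[
\Exp\sum_{i,j}|S_{ij}|\le\bigl(\Exp|\operatorname{supp}S|\bigr)^{1/2}\bigl(\Exp\|S\|_{\HS}^2\bigr)^{1/2}\le n\sqrt d.
\]
Hence $L(S^\top)\le200\sqrt d$ with probability at least $0.995$. Let $\Omega$ be a uniform $r$-subset of $[n]$, independent of $S$, and apply Theorem~\ref{thm:main} conditionally on $S$. With $c:=10^{-7}$, we obtain
\[
\smin((S^\top)_\Omega)^2\le\frac{1200^2\,d}{\log\log k}<\alpha
\]
with probability at least $0.995(1-e^{-\sqrt k})\ge0.99$. By Fubini's theorem, some fixed $\Omega$ achieves this probability over $S$ alone. The injectivity condition of Definition~\ref{def:osi} then fails for $V=\operatorname{span}\{e_j:j\in\Omega\}$.
\end{proof}

If the rows of $S$ are independent and identically distributed, as in the SparseStack model, then the law of $(S^\top)_\Omega$ depends only on $|\Omega|$. In that case the conclusion holds for every $r$-subset $\Omega$.

\section{Open Problems}
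\label{sec:open}

The double logarithm in Theorem~\ref{thm:main} arises because the support size in Proposition~\ref{prop:test} is exponential in $t$.

\begin{problem}[Support of the test vector]
Does Proposition~\ref{prop:test} hold with $m$ polynomial in $t$?
\end{problem}

By the proof in Section~\ref{sec:proof}, a positive answer would replace $\sqrt{\log\log k}$ in Theorem~\ref{thm:main} by a power of $\log k$. This would be a step toward the following question.

\begin{problem}[Sparsity threshold for arbitrary sketches]
Does the lower bound of order $\sqrt{\log r/\log\log r}$ on the row sparsity of an OSI, proved in \cite{BBGMSW}, remain valid without an overlap assumption?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AK}
A.~H. Andersen and A.~C. Kak, \emph{Simultaneous algebraic reconstruction technique (SART): a superior implementation of the ART algorithm}, Ultrasonic Imaging \textbf{6} (1984), 81--94.

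\bibitem{BBGMSW}
L.~Beretta, S.~Bombari, M.~Glasgow, R.~A. Meyer, K.~Shin, and D.~P. Woodruff, \emph{Optimal injectivity of the SparseStack}, arXiv:2611.12867, 2026.

\bibitem{BT}
J.~Bourgain and L.~Tzafriri, \emph{Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis}, Israel J. Math. \textbf{57} (1987), 137--224.

\bibitem{CEMT}
C.~Cama\~no, E.~N. Epperly, R.~A. Meyer, and J.~A. Tropp, \emph{Faster linear algebra algorithms with structured random matrices}, arXiv:2508.21189, 2025.

\bibitem{GMM}
V.~Guruswami, P.~Manohar, and J.~Mosheiff, \emph{Sparsity and $\ell_p$-restricted isometry}, arXiv:2205.06738, 2022.

\bibitem{HRT}
H.~Huang, M.~Rudelson, and K.~Tikhomirov, \emph{Well-invertible column subsets of sparse matrices are rare}, arXiv:2607.05384, 2026.

\bibitem{Luck}
W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

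\bibitem{MU}
M.~Mitzenmacher and E.~Upfal, \emph{Probability and Computing}, Cambridge University Press, 2005.

\bibitem{Pisier}
G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp.~V, \'Ecole Polytechnique, Palaiseau, 1981.

\end{thebibliography}

\end{document}
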